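\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{The Iteration Complexity of Follow the Regularized Leader\\ in Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Follow the regularized leader (FTRL)} was recently shown to need exponentially many rounds to approach a Nash equilibrium of a potential game, but no worst-case upper bound was known for the unmodified algorithm. We determine its iteration complexity. With $n$ players, $m$ actions each and a small constant learning rate $\eta$, the worst-case number of rounds to reach an $\epsilon$-Nash equilibrium is
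\[
\eta^{-1}(1/\epsilon)^{n^{\Theta(nm)}} .
\]
The upper bound holds for every potential game, and the lower bound holds once $n$ exceeds a constant and $\epsilon$ is small. Both cover multiplicative weights, Euclidean regularization and the Tsallis entropies. Thus FTRL is polynomial in $1/\epsilon$, uniformly over all games of a given size, and doubly exponential in the number of players. The upper bound rests on a \L{}ojasiewicz inequality whose constants do not depend on the coefficients of the potential. We also show that, with vanishing learning rates, the last iterate approaches the set of Nash equilibria in every potential game.
\end{abstract}

\section{Introduction}

\emph{Multiplicative weights update (MWU)} and its generalization, \emph{follow the regularized leader (FTRL)}, are the standard algorithms of online learning~\cite{SS}. Potential games are the main setting in which their iterates are expected to reach a Nash equilibrium, because the players then climb a common function. Yet FTRL responds to the whole history of play, and it can ignore a profitable action for a very long time. An increasing potential does not by itself imply any rate of convergence.

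Anagnostides, Panageas, Patris and Sandholm~\cite{APPS} asked how many iterations FTRL needs in potential games. They proved a lower bound of $2^{\Omega(m\log m)}$ for $m\times m$ games. They also proved an upper bound of $\exp(O(1/\epsilon^2))$, but for modified dynamics in which players take turns and discard every update that gains less than $\epsilon$. They left open whether FTRL with a small learning rate can be doubly exponentially slow. In later work~\cite{APPS2} they showed that continuous-time Euclidean FTRL may never approach stationarity on a smooth objective, although it converges asymptotically on analytic ones. A bound for FTRL itself must therefore use more than smoothness. This leaves the following question.
\begin{quote}\centering
\emph{How does the worst-case convergence time of FTRL depend on the accuracy, the number of players and the number of actions?}
\end{quote}

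\subsection{Our results}

We answer this question for constant learning rates. Our regularizers are the \emph{$(p,\kappa)$-tempered} ones (Definition~\ref{def:tempered}): strongly convex functions whose Hessian grows at the boundary at most like $\kappa x^{-p}$, for some $p<2$. They need not be separable, steep or analytic. The entropy, the Euclidean regularizer and each Tsallis entropy qualify, with $\kappa=O(m)$.

\begin{theorem}\label{thm:upper}
Consider a potential game with $n\ge2$ players, at most $m$ actions per player and potential in $[-1,1]$. Let the players run FTRL with $(p,\kappa)$-tempered regularizers and a constant learning rate $\eta\le 1/(nm)$. Then the iterates converge to a Nash equilibrium. For every $\epsilon\le1/2$, one of the first
\[
\eta^{-1}(\kappa/\epsilon)^{n^{O(nm)}}
\]
iterates is an $\epsilon$-Nash equilibrium. The hidden constant depends only on $p$.
\end{theorem}

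The theorem requires no laziness, alternation or genericity, and no constant in it depends on the payoffs. Its dependence on $\epsilon$ is polynomial, where the bound for lazy dynamics is exponential. We prove a stronger statement, valid for every polynomial objective on a product of simplices: the Nash gap is polynomially small outside a bounded number of bursts (Theorem~\ref{thm:bursts}).

The exponent is very large. Our second result shows that it is correct.

\begin{theorem}\label{thm:lower}
Fix a permutation-invariant tempered regularizer for each number of actions. There are constants $c,C,n_0>0$ such that the following holds for all $n\ge n_0$, $m\ge2$ and $\epsilon\le n^{-Cnm}$. In some identical-interest game with $n$ players, at most $m$ actions per player and payoffs in $[-1,1]$, for every constant learning rate $\eta\le1$, none of the first
\[
\eta^{-1}(1/\epsilon)^{n^{cnm}}
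\]
iterates of FTRL is an $\epsilon$-Nash equilibrium.
\end{theorem}

For two actions the exponent is $n^{\Theta(n)}$, which is far larger than the number of pure profiles. Using $\Theta(n/\log n)$ active players and making the others dummies gives $2^{2^{\Omega(n)}}$ rounds at accuracy $\epsilon=2^{-n}$. This answers the open question of~\cite{APPS}.

Finally, we treat the vanishing learning rates for which the lower bound of~\cite{APPS} also holds.

\begin{theorem}\label{thm:vanishing}
In every potential game, FTRL with tempered regularizers and learning rates $\eta_t=\eta t^{-\alpha}$, where $\eta>0$ and $\alpha\in(0,1)$, satisfies
\[
\gap(x^{(t)})\to0\qquad\text{and}\qquad\sum_{t\ge1}\frac{\gap(x^{(t)})^2}{t}<\infty .
\]
In particular, it reaches an $\epsilon$-Nash equilibrium within $\exp(O(1/\epsilon^2))$ rounds, with a constant that depends on the instance.
\end{theorem}

\subsection{Related work}

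\paragraph{Learning in potential games} The asymptotic convergence of MWU was studied in~\cite{KPT,PPP}. The exponential lower bound of~\cite{APPS} builds on a construction for fictitious play~\cite{PPSC}. The paper~\cite{APPS} also proves a doubly exponential lower bound for fictitious play, and it proves that FTRL increases the potential, which we use throughout. Convergence of iterates has been derived from \L{}ojasiewicz-type inequalities for continuous-time Euclidean FTRL~\cite{APPS2} and for Bregman proximal methods~\cite{CFS}. We know of no earlier bound for unmodified FTRL that is uniform over all games of a given size.

\paragraph{\L{}ojasiewicz inequalities} The \L{}ojasiewicz inequality is the classical tool for proving convergence of descent methods~\cite{Loj,AMA}. For polynomials its exponent is bounded in terms of degree and dimension~\cite{DK05}. Its constant and its region of validity depend on the coefficients, so it gives no worst-case bound: the worst game may change with $\epsilon$. The coefficient-free results closest to ours are Yomdin's bound on near-critical values~\cite{Yom} and the bound of D'Acunto and Kurdyka on the length of gradient trajectories~\cite{DK21}. From the latter we take the \emph{talweg}, a curve that minimizes the gradient on each level set; see also~\cite{BDLM}. A length bound alone yields a rate exponential in $1/\epsilon$. Our additional step is to show that the length is concentrated near boundedly many speeds.

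\paragraph{Slow descent} The idea of delaying a player through its accumulated utilities comes from~\cite{PPSC,APPS}. Our construction also uses the six-edge cycle in Powell's example for coordinate descent~\cite{Pow}, and a long valley in the spirit of Nesterov's Chebyshev--Rosenbrock function~\cite{GO}. The valley gets its length from the ill-conditioned matrices of Alon and Vu~\cite{AV}, which extend a construction of H{\aa}stad~\cite{Has}.

\section{Preliminaries}

\subsection{Games and solution concepts}

Player $i\in[n]$ has an action set $\cA_i$ of size at most $m$. We take these sets to be disjoint and write $\cX=\prod_i\Delta(\cA_i)\subseteq\R^N$, where $N\le nm$. The probability of action $a$ is $x_a$. Norms are Euclidean unless indicated. A profile is an \emph{$\epsilon$-Nash equilibrium} if no player gains more than $\epsilon$ by deviating.

In a \emph{potential game}, the gain from any unilateral deviation equals the change in a multilinear function $\Phi$. The sum of the players' best-response gains is then
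\[
\gap(x)=\max_{x'\in\cX}\ip{x'-x}{\nabla\Phi(x)} .
\]
In the upper bounds, $\Phi$ may be any polynomial of degree at most $d$, where $d\ge2$. We let $B\ge1$ bound $|\Phi|$, $\|\nabla\Phi\|$ and $\|\nabla^2\Phi\|$ on $\cX$. For a game with potential in $[-1,1]$, we can take $d=n$ and $B=nm$.

\subsection{FTRL and tempered regularizers}

Player $i$ has a regularizer $\cR_i$. Put $\cR(x)=\sum_i\cR_i(x_i)$ and $Q(y)=\argmax_{x\in\cX}\{\ip yx-\cR(x)\}$. Simultaneous FTRL with nonincreasing learning rates $\eta_t$ is
\[
x^{(1)}=Q(0),\qquad x^{(t+1)}=Q\Big(\eta_t\sum_{\tau\le t}u^{(\tau)}\Big),\qquad u^{(\tau)}=\nabla\Phi(x^{(\tau)}).
\]
A player's actual utility vector differs from its block of $\nabla\Phi$ by a multiple of the all-ones vector, which does not affect $Q$. We write $\Phi_t=\Phi(x^{(t)})$ and $\Delta_t=x^{(t+1)}-x^{(t)}$.

\begin{definition}\label{def:tempered}
Let $1<p<2$ and $\kappa\ge1$. A continuous function $\cR_i:\Delta(\cA_i)\to[0,\kappa]$ is \emph{$(p,\kappa)$-tempered} if it is $C^2$ on the relative interior and there satisfies
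\[
\|v\|^2\le v^\top\nabla^2\cR_i(x)\,v\le\kappa\sum_a \frac{v_a^2}{x_a^{p}}\qquad\text{whenever }\sum_av_a=0 .
\]
\end{definition}

After adding a constant, the entropy and the Euclidean regularizer are tempered for every such $p$. The Tsallis entropy with parameter $q\in(0,1)$ is tempered with $p=2-q$. The logarithmic barrier has unbounded range and is the excluded case $p=2$. Increasing $p$ weakens the condition, so we assume that $p=2-2/\ell$ for an integer $\ell\ge3$.

We measure gradients with the seminorm
\[
|u|_x^2=\sum_{i}\min_{\lambda_i\in\R}\sum_{a\in\cA_i}x_a^p(u_a-\lambda_i)^2,
\qquad\text{and we put}\qquad G(x)=|\nabla\Phi(x)|_x .
\]
The function $G$ is continuous. It vanishes at every pure profile, so a small value of $G$ does not imply a small Nash gap.

\section{Polynomial upper bound for FTRL}\label{sec:upper}

We begin with three facts about FTRL. All proofs for this section are in Appendix~\ref{app:upper}.

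\begin{lemma}[One step]\label{lem:step}
Let $x=Q(y)$ and $x'=Q(y+\eta u)$, and put $I=\ip u{x'-x}$. Then $I\ge\|x'-x\|^2/\eta$. If $\eta\|u\|\le1$, then also $I\ge\eta|u|_x^2/(16\kappa)$.
\end{lemma}

The first inequality appears in~\cite{APPS}. It implies that $Q$ is $1$-Lipschitz.

\begin{lemma}[Scores and probabilities]\label{lem:score}
Let $x=Q(y)$, let $a^*$ be a most likely action of some player, and let $a$ be an action of that player with $x_a>0$. Then $|y_a-y_{a^*}|\le C_0x_a^{1-p}$, where $C_0$ depends only on $p$, $\kappa$ and the number of actions of the player.
\end{lemma}

\begin{lemma}[Little movement implies a small gap]\label{lem:gap}
For every $t\ge1$,
\[
t\cdot\gap(x^{(t)})\le\frac{n\kappa}{\eta_t}+2B+\frac B2\sum_{\tau\le t}\|\Delta_\tau\|^2+3nB\sum_{\tau\le t}\|x^{(t)}-x^{(\tau)}\| .
\]
\end{lemma}

Now let the learning rate be a constant $\eta\le1/B$. By smoothness and Lemma~\ref{lem:step},
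\[
\Phi_{t+1}-\Phi_t\ge\ip{u^{(t)}}{\Delta_t}-\tfrac B2\|\Delta_t\|^2\ge\tfrac12\ip{u^{(t)}}{\Delta_t}\ge0 .
\]
Define the \emph{speed} $\sigma_t\ge0$ by the first relation below. The other two follow from Lemma~\ref{lem:step}:
\begin{equation}\label{eq:speed}
\Phi_{t+1}-\Phi_t=\eta\sigma_t^2,\qquad\|\Delta_t\|\le2\eta\sigma_t,\qquad G(x^{(t)})\le6\kappa\sigma_t .
\end{equation}
By Lemma~\ref{lem:gap}, it suffices to find a window $[\epsilon t,t]$ in which the iterates move by about $\epsilon$. A bound on the total length would supply one among $O(1/\epsilon)$ consecutive windows, which takes exponential time. For a polynomial bound, the number of bad windows must be independent of $\epsilon$.

\subsection{A uniform \L{}ojasiewicz inequality}

For a finite nonempty set $\cS\subset(0,\infty)$, let
\[
\rho_\cS(s)=\min_{s'\in\cS}\max\{s/s',\,s'/s\}
\]
be the multiplicative distance from $s$ to $\cS$, with $\rho_\cS(0)=\infty$.

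\begin{theorem}\label{thm:loj}
There is an integer $D=d^{O(N)}$, with hidden constant depending only on $p$, such that the following holds. For every polynomial $\Phi$ of degree at most $d$, there are nonempty sets $\cC\subset\R$ and $\cS\subset(0,\infty)$, each of size at most $D$, such that
\[
\dist(\Phi(x),\cC)\le D\,G(x)\,\omega(G(x))\quad\text{for all }x\in\cX,\qquad\text{where }\omega(s)=\rho_\cS(s)^{-1/D}.
\]
\end{theorem}

As $G\to0$, this becomes the classical inequality $\dist(\Phi,\cC)=O(G^{1+1/D})$. The difference is that the coefficients of $\Phi$ determine only where the exceptional values $\cC$ and the exceptional scales $\cS$ lie. The proof applies the following elementary lemma to the coordinates of the talweg.

\begin{lemma}[Algebraic functions are flat at most scales]\label{lem:flat}
For every nonzero bivariate polynomial $H$ of degree at most $D_0$, where $D_0\ge1$, there is a nonempty set $\cS\subset(0,\infty)$ of size at most $D_0^2+1$ with the following property. If $J\subseteq(0,\infty)$ is an interval, $f:J\to[0,1]$ is continuous and $H(s,f(s))\equiv0$, then for every $s>0$ the oscillation of $f$ on $J\cap[s/2,s]$ is at most $8\rho_\cS(s)^{-1/D_0}$.
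\end{lemma}

\subsection{The Nash gap is small outside a few bursts}

We enlarge $D$ and $\cS$ so that $D\ge N$ and $1\in\cS$. We write $\lesssim$ for an inequality up to a factor $(D\kappa B)^{O(1)}$ with an absolute exponent. A round of speed about $s$ occurs only when the potential is close to $\cC$, and the potential passes through each value once. This limits the distance traveled at each speed.

\begin{lemma}\label{lem:dyadic}
For every $s>0$, we have $\sum_{t:\,s/2<\sigma_t\le s}\eta\sigma_t\lesssim\omega(s)$. Consequently $\sum_t\eta\sigma_t\lesssim1$.
\end{lemma}

Near time $t$, speeds far below $1/(\eta t)$ contribute little movement. Speeds comparable to $1/(\eta t)$ contribute little unless $1/(\eta t)$ is close to $\cS$. Larger speeds can contribute in one further way, when the potential passes from one point of $\cC$ to another. Each of these exceptions occurs a bounded number of times.

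\begin{theorem}\label{thm:bursts}
Let $\Phi$ be a polynomial of degree at most $d$, and run FTRL with $(p,\kappa)$-tempered regularizers and a constant learning rate $\eta\le1/B$. Put $K=4D=d^{O(N)}$. There is a nonempty set $\mathcal T\subset(0,\infty)$ of at most $K$ times such that
\[
\gap(x^{(t)})\lesssim\rho_{\mathcal T}(t)^{-1/K}\qquad\text{for all }t\ge1/\eta .
\]
\end{theorem}

In particular, the last iterate has gap $O(t^{-1/K})$ in every fixed game. Theorem~\ref{thm:upper} follows by a pigeonhole argument.

\section{Matching lower bound for FTRL}\label{sec:lower}

Our game works like a mechanical clock. A weak force turns a slow wheel. A gear train with ratio $A=n^{\Omega(nm)}$ connects that wheel to an escapement, which must then make $\Omega(A)$ revolutions. Each revolution multiplies the elapsed time by $(1/\epsilon)^{\Omega(1)}$. We give the construction here and the proofs in Appendix~\ref{app:lower}.

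\paragraph{Teams} We first design a polynomial $\Psi$ in the mixed strategies of several \emph{teams}, of degree at most $4$ in each team's strategy. A team consists of at least four players with the same actions. We replace a monomial $\xi[a_1]\cdots\xi[a_j]$ in a team's strategy $\xi$ by the average of $x_{i_1}[a_1]\cdots x_{i_j}[a_j]$ over ordered tuples of distinct members. The result is affine in each player's strategy. Multiplied by a small absolute constant $\beta$, it is the common payoff of our game.

Permutation-invariant regularizers start all players at the uniform strategy. By symmetry, the members of a team then always play the same strategy. A team of size $j$ therefore runs FTRL on $\Psi$ with learning rate $h/j$, where $h=\beta\eta$. If an iterate is an $\epsilon$-Nash equilibrium, the \emph{gap of the team}, $\max_{\xi'}\ip{\xi'-\xi}{\nabla_\xi\Psi}$, is at most $j\epsilon/\beta$.

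\paragraph{The escapement} Three teams have actions $\{0,1\}$ and play action $1$ with probabilities $b_1,b_2,b_3$. The third team has size $\nu$, a large constant that depends on the two-action regularizer. All other teams have size $4$. Define
\[
P_0=b_1b_2b_3+(1-b_1)(1-b_2)(1-b_3),\qquad F=2-b_1+b_2,\qquad P=FP_0 .
\]
The zero set of $P$ in the cube is the hexagon formed by the edges
\[
100\to101\to001\to011\to010\to110\to100 .
\]
The factor $F$ serves only to push the uniform profile toward the first edge. The map
\[
\zeta(b)=\tfrac{\sqrt3}{2}(b_1-b_2)+\mathrm i\big(b_3-\tfrac12(b_1+b_2)\big)
\]
sends this cycle counterclockwise around a regular hexagon inscribed in the unit circle. It sends the whole cube into the unit disk.

\paragraph{The gear train} Alon and Vu~\cite{AV} proved that the largest absolute value of an entry in the inverse of an invertible $k\times k$ matrix with entries in $\{0,1\}$ is $k^{(1/2+o(1))k}$. Let $k=\lfloor(n-8-\nu)/8\rfloor$ and $r=k(m-1)$. We split $[r]$ into $m-1$ consecutive \emph{blocks}, each with $k$ \emph{positions}.

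\begin{lemma}\label{lem:matrix}
For large $k$, there are an invertible matrix $M\in\{-1,0,1\}^{r\times r}$ and an index $\star\in[r]$ such that $(M^{-1})_{\star1}=1/A$ with $A\ge k^{k(m-1)/3}$. Each row of $M$ has at most $k+1$ nonzero entries, of which at most two are in any one position.
\end{lemma}

Each position gets two teams with $m$ actions. If their strategies are $\xi$ and $\xi'$, the index $j$ with that position in block $l$ gets the complex variable
\[
z_j=1+6m^2\big((\xi[l]-\tfrac1m)+\mathrm i(\xi'[l]-\tfrac1m)\big).
\]
Initially every $z_j$ equals $1$. When all $|z_j|\le2$, these \emph{gear teams} give every action probability at least $1/(2m)$. We have used $8k+8+\nu\le n$ players, and the remaining ones are dummies.

Write $z^{[1]}=z$, $z^{[0]}=1$ and $z^{[-1]}=\bar z$. The rows of $M$ define the monomials
\[
w_1=\overline{\zeta(b)}\,\prod_jz_j^{[M_{1j}]},\qquad w_e=\prod_jz_j^{[M_{ej}]}\quad(2\le e\le r).
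\]

\paragraph{The game} Let $\delta=\epsilon^{1/3}$ and $\mu=\Gamma^{-3}$, where $\Gamma=n^{\Theta(nm)}$ is specified in Appendix~\ref{app:lower}. We set
\[
V=\sum_{e}(\im w_e)^2+r^2\sum_j(|z_j|^2-1)^2,\qquad W=-V+\mu\im z_\star,\qquad\Psi=-P+\delta W .
\]
This has degree at most $4$ in each team's strategy. Write $\phi=\arg\zeta$ and $\theta_j=\arg z_j$. The penalty $V$ favors $M\theta=\phi e_1$, which gives $\theta_\star=\phi/A$. The term $\mu\im z_\star$ thus rewards an increase of $\phi$ for $\Omega(A)$ revolutions.

\paragraph{Analysis} We first show that the dynamics reach the valley where $P$ and $V$ are small. Monotonicity keeps them there. Let $t_*$ be the first round with $P\le\delta/1000$.

\begin{lemma}[Entering the valley]\label{lem:launch}
The round $t_*$ exists, and no earlier iterate is an $\epsilon$-Nash equilibrium. For $t\ge t_*$ we have $P\le\delta/100$ and $V\le1/100$. For these rounds, real values of the arguments can be chosen so that $|\phi|\le0.02$ at $t_*$, the angle $\phi$ changes by at most $\min\{0.01,O(h)\}$ per round, and $\psi=M\theta-\phi e_1$ satisfies $\|\psi\|_\infty\le0.13$.
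\end{lemma}

\begin{lemma}[No early equilibrium]\label{lem:noNE}
An iterate with $t\ge t_*$ and $|\phi|\le A$ is not an $\epsilon$-Nash equilibrium.
\end{lemma}

In the valley, some escapement team always has a constant incentive to keep its action, while every incentive to switch is tiny. A revolution requires all three teams to switch, so it requires undoing the accumulated history.

\begin{lemma}[Slow revolutions]\label{lem:delay}
For every $t>t_*$, the oscillation of $\phi$ over the rounds from $t$ to $t+\delta^{-1/2}(t-t_*)$ is less than $7$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t_j=t_*+\lceil1/h\rceil\lfloor\delta^{-1/2}\rfloor^j$. By Lemma~\ref{lem:launch}, $|\phi|=O(1)$ on $[t_*,t_0]$. By Lemma~\ref{lem:delay}, $|\phi|\le O(1)+7j$ on $[t_*,t_j]$. For $j=\lfloor A/8\rfloor$ this is at most $A$, so no iterate up to $t_j$ is an $\epsilon$-Nash equilibrium. Finally, $t_j\ge\eta^{-1}\delta^{-j/3}=\eta^{-1}\epsilon^{-j/9}$, and $j=n^{\Omega(nm)}$.
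\end{proof}

\section{Convergence under vanishing learning rates}\label{sec:vanishing}

When $\eta_t=\eta t^{-\alpha}$, the potential need not increase. The dynamics instead ascend $\Phi-\lambda_t\cR$, where $\lambda_t=1/\eta_t-1/\eta_{t-1}$. The second term can displace the iterate by $\Theta(1/t)$ per round, which is not summable. We therefore replace the length bound by a weighted one.

\begin{lemma}\label{lem:weighted}
Under the assumptions of Theorem~\ref{thm:vanishing}, $\sum_tt\|\Delta_t\|^2<\infty$.
\end{lemma}

The proof, in Appendix~\ref{app:vanishing}, combines Theorem~\ref{thm:loj} with summation by parts.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Put $v_\tau=\tau\|\Delta_\tau\|$, so that $\sum_\tau v_\tau^2/\tau<\infty$. We have $\sum_{\tau\le t}\|x^{(t)}-x^{(\tau)}\|\le\sum_{\tau<t}v_\tau$. Lemma~\ref{lem:gap} and the Cauchy--Schwarz inequality give
\[
\gap(x^{(t)})^2=O\Big(t^{2\alpha-2}+\frac1t\sum_{\tau<t}v_\tau^2\Big).
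\]
The right side tends to zero by Kronecker's lemma. After division by $t$ it is summable, because $\sum_{t>\tau}t^{-2}\le1/\tau$. Hence $\min_{t\le T}\gap(x^{(t)})^2=O(1/\log T)$.
\end{proof}

\section{Conclusions and future research}

With a small constant learning rate, FTRL needs $\eta^{-1}(1/\epsilon)^{n^{\Theta(nm)}}$ rounds in the worst case to reach an $\epsilon$-Nash equilibrium of a potential game. Several questions remain. For vanishing learning rates our upper bound is only exponential, and we do not treat the logarithmic barrier. Our lower bound uses simultaneous updates and exact symmetry within teams. It would be interesting to know whether a random initialization lowers the exponent.

\begin{thebibliography}{99}\small
\bibitem{AMA} P.-A. Absil, R. Mahony and B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. \emph{SIAM J. Optim.} 16, 2005.
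\bibitem{AV} N. Alon and V. H. Vu. Anti-Hadamard matrices, coin weighing, threshold gates and indecomposable hypergraphs. \emph{J. Combin. Theory Ser. A} 79, 1997.
\bibitem{APPS} I. Anagnostides, I. Panageas, N. Patris and T. Sandholm. (Doubly) exponential lower bounds for follow the regularized leader in potential games. \emph{ICML}, 2026. arXiv:2601.23248.
\bibitem{APPS2} I. Anagnostides, I. Panageas, N. Patris and T. Sandholm. Follow the regularized leader does not converge in constrained optimization. arXiv:2610.35004, 2026.
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.
\bibitem{BDLM} J. Bolte, A. Daniilidis, O. Ley and L. Mazet. Characterizations of \L{}ojasiewicz inequalities: subgradient flows, talweg, convexity. \emph{Trans. Amer. Math. Soc.} 362, 2010.
\bibitem{CFS} H. Chen, J. Fan and A. M.-C. So. A unified framework for iterate convergence of Bregman proximal methods. arXiv:2608.05536, 2026.
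\bibitem{DK05} D. D'Acunto and K. Kurdyka. Explicit bounds for the \L{}ojasiewicz exponent in the gradient inequality for polynomials. \emph{Ann. Polon. Math.} 87, 2005.
\bibitem{DK21} D. D'Acunto and K. Kurdyka. Bounding the length of gradient trajectories. \emph{Ann. Polon. Math.} 127, 2021.
\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{GO} M. G\"urb\"uzbalaban and M. L. Overton. On Nesterov's nonsmooth Chebyshev--Rosenbrock functions. \emph{Nonlinear Anal.} 75, 2012.
\bibitem{Has} J. H{\aa}stad. On the size of weights for threshold gates. \emph{SIAM J. Discrete Math.} 7, 1994.
\bibitem{KPT} R. Kleinberg, G. Piliouras and \'E. Tardos. Multiplicative updates outperform generic no-regret learning in congestion games. \emph{STOC}, 2009.
\bibitem{Loj} S. \L{}ojasiewicz. Sur les trajectoires du gradient d'une fonction analytique. \emph{Seminari di Geometria}, Bologna, 1984.
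\bibitem{PPP} G. Palaiopanos, I. Panageas and G. Piliouras. Multiplicative weights update with constant step-size in congestion games: convergence, limit cycles and chaos. \emph{NeurIPS}, 2017.
\bibitem{PPSC} I. Panageas, N. Patris, S. Skoulakis and V. Cevher. Exponential lower bounds for fictitious play in potential games. \emph{NeurIPS}, 2023.
\bibitem{Pow} M. J. D. Powell. On search directions for minimization algorithms. \emph{Math. Programming} 4, 1973.
\bibitem{SS} S. Shalev-Shwartz. Online learning and online convex optimization. \emph{Found. Trends Mach. Learn.} 4, 2012.
\bibitem{Yom} Y. Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264, 1983.
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:upper}}\label{app:upper}

\subsection{Basic properties of FTRL}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
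By strong convexity, each of $x$ and $x'$ beats the other in its own maximization problem by at least $\frac12\|x'-x\|^2$. Adding these two inequalities gives $\eta I\ge\|x'-x\|^2$.

For the second claim, let the numbers $\lambda_i$ attain the minima in $|u|_x$, and put
\[
v_a=\frac{\eta}{8\kappa}\,x_a^p(u_a-\lambda_i)\qquad(a\in\cA_i).
\]
Each $\lambda_i$ is the mean of the $u_a$ with weights $x_a^p$. So $v$ sums to zero on each $\cA_i$ and $|v_a|\le x_a/4$, and hence $x\pm v\in\cX$. The Hessian bound gives
\[
\cR(x+v)+\cR(x-v)-2\cR(x)\le4\kappa\sum_{a:\,x_a>0}\frac{v_a^2}{x_a^p}=\frac{\eta^2|u|_x^2}{16\kappa}.
\]
For $x$ on the boundary, this follows by contracting the three points toward the center of $\cX$ and using continuity.

Now add three optimality inequalities: that of $x'$ against $x+v$, that of $x$ against $x'$, and that of $x$ against $x-v$. The terms involving $y$ cancel, leaving
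\[
\eta I\ge\eta\ip uv-\big(\cR(x+v)+\cR(x-v)-2\cR(x)\big).
\]
Since $\eta\ip uv=\eta^2|u|_x^2/(8\kappa)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Let $i$ be the player, assume $a\ne a^*$, and put $\bar s=x_a+x_{a^*}\ge1/|\cA_i|$. Let $f(s)$ be the value of $\cR_i$ when these two probabilities are replaced by $s$ and $\bar s-s$. Then $f$ takes values in $[0,\kappa]$ and
\[
0\le f''(s)\le\kappa\big(s^{-p}+(\bar s-s)^{-p}\big).
\]
If the segment lies on the boundary, this holds in the sense of distributions by the same contraction argument, so $f$ is still $C^1$ on $(0,\bar s)$. Optimality gives $f'(x_a)=y_a-y_{a^*}$, and convexity gives $|f'(\bar s/2)|\le2\kappa/\bar s$. Integrating $f''$ from $x_a$ to $\bar s/2$ yields
\[
|f'(x_a)|\le2\kappa|\cA_i|+\frac{2\kappa}{p-1}\,x_a^{1-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Put $f_\tau(x)=\ip{u^{(\tau)}}x-(1/\eta_\tau-1/\eta_{\tau-1})\cR(x)$, with $1/\eta_0=0$. The point $x^{(t+1)}$ maximizes $\sum_{\tau\le t}f_\tau$. By induction, $\sum_{\tau\le t}f_\tau(x^{(\tau+1)})\ge\sum_{\tau\le t}f_\tau(x')$ for every $x'\in\cX$. Since $0\le\cR\le n\kappa$,
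\[
\sum_{\tau\le t}\ip{u^{(\tau)}}{x'-x^{(\tau)}}\le\frac{n\kappa}{\eta_t}+\sum_{\tau\le t}\ip{u^{(\tau)}}{\Delta_\tau}\le\frac{n\kappa}{\eta_t}+2B+\frac B2\sum_{\tau\le t}\|\Delta_\tau\|^2,
\]
where the last step uses smoothness and telescopes $\Phi$. The function $x\mapsto\ip{\nabla\Phi(x)}{x'-x}$ is $3nB$-Lipschitz on $\cX$. Choose $x'$ to attain $\gap(x^{(t)})$ and compare each summand on the left with the last one.
\end{proof}

\subsection{The uniform \L{}ojasiewicz inequality}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Write $H(s,w)=\sum_{j=0}^{D_0}s^jH_j(w)$, and let $c_j=\max_{[0,1]}|H_j|$. Let $\cS$ consist of $1$ and the numbers $(c_i/c_j)^{1/(j-i)}$ for $i<j$ with $c_ic_j\ne0$. Put $\rho=\rho_\cS(s)$. The claim is trivial if $\rho<4$.

If $\rho\ge4$, there is one index $j$ such that, for every $s'\in[s/2,s]$, the term $c_j(s')^j$ is positive and at least $\rho/2$ times every other term $c_i(s')^i$. The equation $H(s',f(s'))=0$ then gives $|H_j(f(s'))|\le2D_0c_j/\rho$.

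The values $f(s')$ fill an interval whose length $o$ is the oscillation. Assume $o>0$. By the Chebyshev--Remez inequality, the maximum modulus on $[0,1]$ of a polynomial of degree at most $D_0$ is at most $(4/o)^{D_0}$ times its supremum on any subinterval of length $o$. Thus $1\le(4/o)^{D_0}\,2D_0/\rho$. Since $(2D_0)^{1/D_0}\le2$, we get $o\le8\rho^{-1/D_0}$.
\end{proof}

Say that a semialgebraic set has \emph{complexity} at most $\Lambda\ge2$ if it is a Boolean combination of sign conditions on at most $\Lambda$ polynomials of degree at most $\Lambda$. We use the following standard facts. The first two are cases of effective quantifier elimination~\cite[Theorem~14.16]{BPR}, and they hold for arbitrary real coefficients.
\begin{enumerate}
\item[(a)] A set defined with $O(1)$ free variables, $O(N)$ existentially quantified variables and $O(1)$ polynomials of degree $O(d)$ has complexity $d^{O(N)}$.
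\item[(b)] A set defined from sets of complexity at most $\Lambda$, by a first-order formula of bounded size in $O(1)$ real variables, has complexity $\Lambda^{O(1)}$.
\item[(c)] A set of complexity at most $\Lambda$ with empty interior lies in the zero set of a nonzero polynomial of degree at most $\Lambda^2$, namely the product of its nonzero defining polynomials.
\item[(d)] A semialgebraic function on an interval is $C^1$, with derivative of locally constant sign, outside a finite set~\cite{vdD}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:loj}]
We may assume that $\Phi$ is not constant on $\cX$.

\emph{Step 1: the talweg.} For $r\in\Phi(\cX)$, let $g(r)$ be the minimum of $G$ on $\{x\in\cX:\Phi(x)=r\}$, and let $Z_r$ be the compact set of minimizers. The support function of $Z_r$ is differentiable almost everywhere, so almost every linear function has a unique minimizer on $Z_r$. By Fubini's theorem, we can fix $c\in\R^N$ such that $\ip c\cdot$ has a unique minimizer $\gamma(r)$ on $Z_r$ for almost every $r$. The exceptional set of $r$ is semialgebraic, and hence finite.

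\emph{Step 2: its complexity.} For each action $a$, let
\[
E_a=\big\{(r,s,o,w):\ \exists x\in\cX\text{ with }\Phi(x)=r,\ G(x)\le s,\ \ip cx=o,\ x_a=w\big\}.
\]
Substitute $x_{a'}=v_{a'}^{2\ell}$ for every action $a'$, so that $x_{a'}^p=v_{a'}^{4\ell-4}$. Quantify over $v$ and the numbers $\lambda_i$ in the definition of $G$, and combine the simplex equations into one sum of squares. By (a), $E_a$ has complexity $d^{O(N)}$.

For a given $r$, minimizing first $s$ and then $o$ over $E_a$ gives $s=g(r)$. The remaining values of $w$ are the $a$-coordinates of the minimizers of $\ip c\cdot$ on $Z_r$. So by (b), the graphs of $g$ and $\gamma_a$ have complexity $d^{O(N)}$. The same holds for the exceptional set of Step~1, for the exceptional sets of $g$ and $\gamma_a$ in (d), and for the plane sets $\{(g(r),\gamma_a(r))\}$, which have dimension at most one. By (c), there is $D_0=d^{O(N)}$ with two properties.
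\begin{itemize}
\item A set $\cC$ of at most $D_0$ points, including the endpoints of $\Phi(\cX)$, cuts $\Phi(\cX)$ into open \emph{pieces}. On each piece, $g$ and all $\gamma_a$ are defined and $C^1$, and each is constant or strictly monotone.
\item For each $a$, a nonzero polynomial of degree at most $D_0$ vanishes at all points $(g(r),\gamma_a(r))$.
\end{itemize}
Let $\cS$ be the union of the $N$ sets that Lemma~\ref{lem:flat} assigns to these polynomials, together with every positive value that $g$ takes identically on a piece.

\emph{Step 3: integration along a piece.} Differentiate $\Phi(\gamma(r))=r$, and let the $\lambda_i$ attain the minima in $G(\gamma(r))$. Since $\gamma'$ sums to zero on each $\cA_i$,
\[
1=\sum_i\sum_{a\in\cA_i}\big(\partial_a\Phi(\gamma)-\lambda_i\big)\gamma_a' .
\]
A nonconstant $\gamma_a$ is positive on the open piece, and then $|\partial_a\Phi(\gamma)-\lambda_i|\le g\gamma_a^{-p/2}$. As $p/2=1-1/\ell$, we obtain
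\begin{equation}\label{eq:talweg}
1\le\ell\,g\sum_a\big|(\gamma_a^{1/\ell})'\big| .
\end{equation}
In particular, $g>0$ on every piece.

Fix $r$ in a piece and put $s=g(r)$. Let $J$ be an interval from $r$ to an endpoint of the piece on which $g\le s$. Then $\dist(r,\cC)\le|J|$. If $g$ is constant, integrating \eqref{eq:talweg} gives $|J|\le\ell Ns$, and $\rho_\cS(s)=1$.

Otherwise each $\gamma_a$ is a continuous monotone function of $g$. On the part of $J$ where $2^{-j-1}s<g\le2^{-j}s$, Lemma~\ref{lem:flat} bounds the variation of $\gamma_a^{1/\ell}$ by
\[
\big(8\rho_\cS(2^{-j}s)^{-1/D_0}\big)^{1/\ell}\le2\cdot2^{j/3}\rho_\cS(s)^{-1/(\ell D_0)} .
\]
Integrate \eqref{eq:talweg} and sum over $j\ge0$. In both cases,
\[
\dist(r,\cC)\le6\ell N\,s\,\rho_\cS(s)^{-1/(\ell D_0)} .
\]
Take $D=\max\{6\ell N,\ell D_0,|\cS|\}$. The theorem follows because $g(\Phi(x))\le G(x)$ and $s\,\omega(s)$ is nondecreasing.
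\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

For $\lambda>0$ we have $\omega(\lambda s)\le\max\{\lambda,1/\lambda\}^{1/D}\omega(s)$. So Theorem~\ref{thm:loj} and \eqref{eq:speed} give
\begin{equation}\label{eq:near}
\sigma_t\le s\quad\Longrightarrow\quad\dist(\Phi_t,\cC)\lesssim s\,\omega(s).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dyadic}]
The intervals $[\Phi_t,\Phi_{t+1}]$ have disjoint interiors. If $\sigma_t\le s$, the length of such an interval is at most $\min\{s^2,2B\}$. This is at most $2Bs\,\omega(s)$, because $1\in\cS$. By \eqref{eq:near}, all these intervals lie within distance $\lesssim s\,\omega(s)$ of $\cC$. Hence
\[
\sum_{t:\,\sigma_t\le s}\eta\sigma_t^2\lesssim s\,\omega(s).
\]
Restricting to $\sigma_t>s/2$ and dividing by $s/2$ proves the first claim. The second follows from $\sum_{j\in\mathbb Z}\omega(2^j)\le2D/(1-2^{-1/D})\lesssim1$.
\end{proof}

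\begin{proof}[Proof of Theorem~\ref{thm:bursts}]
Label round $\tau$ with the point of $\cC$ nearest to $\Phi_\tau$, breaking ties downward. The labels are nondecreasing, so fewer than $D$ rounds have a label different from that of the next round. Let $\mathcal T$ consist of those rounds and the numbers $1/(\eta s)$ for $s\in\cS$.

Fix $t\ge1/\eta$ and put $w=\rho_{\mathcal T}(t)^{1/2}$. Since $\gap\lesssim1$ everywhere, we may assume $w>2$. The definition of $\mathcal T$ gives
\[
\eta t\ge w^2\qquad\text{and}\qquad\omega\big(1/(\eta t)\big)\le w^{-2/D}.
\]
Let $L=1+\sum_\tau\eta\sigma_\tau\lesssim1$, and define the thresholds
\[
s_-=\frac1{w\eta t},\qquad s_+=\frac{2Lw}{\eta t}.
\]
For $s\in[s_-,s_+]$ we have $\omega(s)\le(2Lw)^{1/D}w^{-2/D}\lesssim w^{-1/D}$.

Fewer than $L/(\eta s_+)=t/(2w)$ rounds have speed above $s_+$. So there are rounds $t_0\in[t/w,2t/w]$ and $t_1\in[t,2t]$ of speed at most $s_+$. They have the same label, because $[t/w,2t]$ does not meet $\mathcal T$. By \eqref{eq:near},
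\[
\Phi_{t_1}-\Phi_{t_0}\lesssim s_+\,\omega(s_+).
\]
We split $\sum_{t_0\le\tau<t_1}\eta\sigma_\tau$ according to speed.
\begin{itemize}
\item Rounds with $\sigma_\tau>s_+$ contribute at most $(\Phi_{t_1}-\Phi_{t_0})/s_+\lesssim w^{-1/D}$.
\item Rounds with $s_-<\sigma_\tau\le s_+$ fall into at most $1+\log_2(2Lw^2)$ dyadic classes. By Lemma~\ref{lem:dyadic}, each class contributes $\lesssim w^{-1/D}$.
\item Rounds with $\sigma_\tau\le s_-$ contribute at most $2t\eta s_-=2/w$.
\end{itemize}
The total is $\lesssim w^{-1/(2D)}$. By \eqref{eq:speed}, the same bound holds for $\|x^{(t)}-x^{(\tau)}\|$ whenever $t_0\le\tau\le t$. Also $\sum_\tau\|\Delta_\tau\|^2\lesssim1$. Lemma~\ref{lem:gap} now gives
\[
\gap(x^{(t)})\lesssim\frac1{\eta t}+\frac{t_0}t+w^{-1/(2D)}\lesssim w^{-1/(2D)}=\rho_{\mathcal T}(t)^{-1/K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $d=n$ and $B=nm$, so that $K=n^{O(nm)}$. By Lemma~\ref{lem:dyadic} and \eqref{eq:speed}, the trajectory has finite length and therefore converges. By Theorem~\ref{thm:bursts}, its limit has gap zero.

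Let $\Lambda=(D\kappa B)^{O(1)}$ be the implicit factor in Theorem~\ref{thm:bursts}, and put $Z=(\Lambda/\epsilon)^K$. Every round $t\ge1/\eta$ with gap above $\epsilon$ lies in one of the intervals $[T/Z,TZ]$ with $T\in\mathcal T$. Each such interval contains at most one of the $K+1$ rounds
\[
\lceil1/\eta\rceil\,\lceil2Z^2\rceil^j,\qquad j=0,\dots,K.
\]
So one of these rounds has gap at most $\epsilon$, and it is at most $2\eta^{-1}(3Z^2)^K$. Since $\kappa/\epsilon\ge2$, we have $\Lambda\le(\kappa/\epsilon)^{O(\log(DB))}$. The bound follows.
\end{proof}

\section{Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{The matrix and the parameters}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
By~\cite{AV}, for large $k$ there is an invertible $0/1$ matrix $M_0$ of order $k-1$ with $|(M_0^{-1})_{ij}|\ge k^{k/3}$ for some $i,j$. Let
\[
M_1=\begin{pmatrix}0&\pm e_i^\top\\ e_j&M_0\end{pmatrix}.
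\]
By the Schur complement formula, $M_1$ is invertible. For one choice of sign, $(M_1^{-1})_{11}=1/|(M_0^{-1})_{ij}|$.

Let $M$ have $m-1$ diagonal blocks equal to $M_1$. For $l\ge2$, add an entry $-1$ in the first row of block $l$ and the first column of block $l-1$. Let $\star$ be the first index of the last block. Solving $M\theta=e_1$ block by block gives $\theta_\star=((M_1^{-1})_{11})^{m-1}$.
\end{proof}

Let $\Gamma=n^{C_1nm}$, where the absolute constant $C_1$ is large enough that $\Gamma$ bounds the following quantities.
\begin{itemize}
\item The numbers $r$ and $A$, and the $\ell_\infty$ operator norms of $M^{-1}$ and $M^{-\top}$. This is possible because every minor of $M$ is an integer of size at most $(k+1)^{r/2}$, by Hadamard's inequality.
\item For each of the polynomials $z_j$, $V$ and $W$, with any $\mu\le1$: the sum of the absolute values of its coefficients, and the norms of its gradient and Hessian on the strategy space. This is possible because these polynomials are built from $O(r)$ products of $O(k)$ affine functions with coefficients $O(m^2)$.
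\end{itemize}
In this appendix, hidden constants depend only on the two-action regularizer, and $p$ is its parameter. We take $n_0$ so large that $\Gamma$ exceeds every constant we need. We call a quantity \emph{negligible} if it is at most $\Gamma^{O(1)}\delta^{\Omega(1)}$. Taking $C$ large in Theorem~\ref{thm:lower} makes each negligible quantity below smaller than $\Gamma^{-10}$.

Since $\delta\Gamma\le1$, the coefficient sum, gradient and Hessian of $\Psi$ are bounded by absolute constants. Hence, for a small absolute $\beta$, the payoffs lie in $[-1,1]$. By smoothness and the first inequality of Lemma~\ref{lem:step}, applied to each team, $\Psi$ is also nondecreasing along the trajectory. In one round, $b$ moves by $O(h)$ with an absolute constant, and each gear team moves by at most $h\delta\Gamma$.

For $j\in\{1,2,3\}$, write $\partial_j=\partial/\partial b_j$, and let the \emph{score} $Y_j$ be the sum of $\partial_j\Psi$ over all previous rounds. By symmetry of the regularizer, $b_j-\frac12$ has the sign of $Y_j$. We will use the identity
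\[
\partial_jP_0=\sum_{i\ne j}b_i-1 .
\]

\subsection{Entering the valley}

\begin{proof}[Proof of Lemma~\ref{lem:launch}]
Put $a_1=1-b_1$ and $a_2=b_2$. Let $U$ be the region where $a_1,a_2\le\frac12$ and $|b_3-\frac12|\le0.01$. It contains the initial point. In $U$ we have $1\le F\le2$ and $0.245(a_1+a_2)\le P_0\le a_1+a_2$. Therefore
\[
\partial_2P=F(b_3-a_1)+P_0\ge0.1,\qquad-\partial_1P=F(1-b_3-a_2)+P_0\ge0.1,\qquad|\partial_3P|\le2(a_1+a_2).
\]
To check the first inequality, note that for $a_1\le0.49$ the expression is at least $0.49-a_1+0.245a_1\ge0.12$. For larger $a_1$ it is at least $-0.02+0.12$. The second inequality is checked in the same way.

Suppose that all iterates before round $t$ lie in $U$. Then $Y_1,-Y_2\ge0.09(t-1)$ at round $t$. So $a_1,a_2\le\frac12$, and Lemma~\ref{lem:score} gives
\begin{equation}\label{eq:decay}
a_1+a_2=O\big((1+h(t-1))^{-1/(p-1)}\big).
\end{equation}
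Since $1/(p-1)>1$, summing the bound on $\partial_3P$ gives $h|Y_3|\le O(1)+ht\delta\Gamma$, with a constant independent of $\nu$. Also $|b_3-\frac12|\le h|Y_3|/\nu$. So for a large constant $\nu$, induction shows that the iterates stay in $U$ as long as $ht\delta\Gamma\le1$.

By \eqref{eq:decay}, $P$ drops to $\delta/1000$ by a round with $ht=O(\delta^{1-p})$. This is within the range just described, since $\Gamma\delta^{2-p}$ is negligible. Thus $t_*$ exists, and the total movement of the gear teams up to $t_*$ is negligible. Before $t_*$ we have $a_1+a_2\ge P/2>\delta/2000$, so team $1$ or team $2$ has gap $\Omega(\delta)$. As $\epsilon=\delta^3$, these iterates are not $\epsilon$-Nash equilibria.

At $t_*$ we have $a_1+a_2=O(\delta)$, so $\zeta=\frac{\sqrt3}2+\mathrm i(b_3-\frac12)+O(\delta)$. Every $z_j-1$ is negligible. Hence $V$ is at most $10^{-4}$ plus a negligible term. Now $\Psi$ is nondecreasing, and $|\mu\im z_\star|\le\Gamma^{-2}$ everywhere. It follows that $P/\delta+V\le1/100$ for all $t\ge t_*$.

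For these rounds, $(\min_jb_j)^3\le P_0\le\delta$ and $(1-\max_jb_j)^3\le\delta$. So $b$ is within $\ell_\infty$-distance $\delta^{1/3}$ of the hexagon, and $0.85\le|\zeta|\le1$. The bound on $V$ gives $\big||z_j|^2-1\big|\le1/(10r)$, and therefore
\begin{equation}\label{eq:moduli}
0.94\le|z_j|\le1.06,\qquad0.79\le|w_e|\le1.06 .
\end{equation}
Choose the principal arguments at $t_*$, and afterward choose the values closest to the previous ones. Then $|\phi|\le0.02$ at $t_*$. In each round $\phi$ changes by $O(h)$, which is at most $0.01$ for small $\beta$, and $\theta$ changes negligibly.

The number $\psi_e$ is an argument of $w_e$. Since $|\im w_e|\le0.1$, it is always within $0.13$ of $\pi\mathbb Z$. It starts within $0.03$ of zero and changes by less than $0.1$ per round. Hence $|\psi_e|\le0.13$ throughout.
\end{proof}

\subsection{Motion in the valley}

The map $b\mapsto(1-b_3,1-b_1,1-b_2)$ preserves $P_0$ and multiplies $\zeta$ by $e^{\mathrm i\pi/3}$. From now on we use only two properties of $F$, namely $1\le F\le3$ and $|\partial_jF|\le1$, and this map preserves both. So when we estimate derivatives at an iterate with $t\ge t_*$, we may assume that $b$ is within $\delta^{1/3}$ of one of the two half-edges at the vertex $101$. Then
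\begin{equation}\label{eq:corner}
b_2\le\delta^{1/3},\qquad b_1,b_3\ge0.49,\qquad\max\{b_1,b_3\}\ge0.99,\qquad\partial_2\Psi\le-0.4 .
\end{equation}
The last inequality follows from $\partial_2P\ge F(b_1+b_3-1)-P_0\ge0.48-\delta$.

\begin{proof}[Proof of Lemma~\ref{lem:noNE}]
Suppose that the iterate is an $\epsilon$-Nash equilibrium. Then every team has gap $O(\epsilon)$.

\emph{The gears transmit the force.} By \eqref{eq:moduli}, the gear teams play every action with probability at least $1/(2m)$. So the partial derivatives of $\Psi$ within each gear team differ by $O(m\epsilon)$. Rotating one variable $z_j$ therefore gives $\partial W/\partial\theta_j=O(\epsilon/\delta)=O(\delta^2)$.

We have $(\im w_e)^2=|w_e|^2\sin^2\psi_e$. With $\chi_e=|w_e|^2\sin2\psi_e$, this gives
\[
\nabla_\theta W=-M^\top\chi+\mu|z_\star|\cos\theta_\star\,e_\star .
\]
Thus, coordinatewise,
\begin{equation}\label{eq:torque}
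\chi=\mu|z_\star|\cos\theta_\star\,M^{-\top}e_\star+O(\Gamma\delta^2).
\end{equation}
By \eqref{eq:moduli} and $\|\psi\|_\infty\le0.13$, we get $\|\psi\|_\infty=O(\|\chi\|_\infty)=O(\Gamma^{-2})$. Since $\theta=M^{-1}(\phi e_1+\psi)$, it follows that $\theta_\star=\phi/A+O(1/\Gamma)$. The assumption $|\phi|\le A$ now gives $\cos\theta_\star\ge\frac12$. The first coordinate of \eqref{eq:torque} yields $\chi_1\ge\mu/(3A)$.

\emph{The force turns the escapement forward.} The function $W$ depends on $b$ only through $w_1$, so
\[
\partial_jW=\chi_1\big(\partial_j\phi-\tan\psi_1\cdot\partial_j\log|\zeta|\big).
\]
The second term in parentheses is $O(\Gamma^{-2})$. A direct calculation and \eqref{eq:corner} give
\[
\partial_3\phi=\frac{\sqrt3\,(b_1-b_2)}{2|\zeta|^2}\ge0.4,\qquad-\partial_1\phi=\frac{\sqrt3\,(b_3-b_2)}{2|\zeta|^2}\ge0.4 .
\]
So both $\delta\,\partial_3W$ and $-\delta\,\partial_1W$ are at least $f=\delta\mu/(10A)$. Note that $\epsilon/f^2$ is negligible.

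\emph{Some team can profit.} By \eqref{eq:corner}, team $2$ has gap at least $0.4b_2$, so $b_2=O(\epsilon)$. Using $P_0\le b_2+(1-b_1)(1-b_3)$, we have
\begin{align*}
-\partial_3P&\ge F(1-b_1-b_2)-P_0\ge-4b_2,\\
\partial_1P&\ge F(b_2+b_3-1)-P_0\ge-4(1-b_3).
\end{align*}
The first line gives $\partial_3\Psi\ge f-O(\epsilon)\ge f/2$. The gap bound for team $3$ then forces $1-b_3=O(\epsilon/f)$. The second line now gives $-\partial_1\Psi\ge f-O(\epsilon/f)\ge f/2$. Since $b_1\ge0.49$, team $1$ has gap at least $f/5$. This contradicts the bound $O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delay}]
Consider any round from $t_*$ on, and suppose that $Y_j>0$, so that $b_j>\frac12$. The function $P_0$ is affine in $b_j$ and nonnegative at $b_j=0$. Hence $\partial_jP_0\le P_0/b_j\le2P_0$, and so $\partial_jP\le7P_0\le\delta$. It follows that $\partial_j\Psi\ge-2\Gamma\delta$. The case $Y_j<0$ is symmetric. Thus no score moves toward zero by more than $2\Gamma\delta$ in a round.

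By \eqref{eq:corner}, in each of these rounds some score moves away from zero by at least $0.4$. So $|Y_1|+|Y_2|+|Y_3|$ grows by at least $0.3$ per round, and at round $t$ some team $j$ has $|Y_j|\ge0.1(t-t_*)$. Since $2\Gamma\delta^{1/2}<0.1$, this score keeps its sign for the next $\delta^{-1/2}(t-t_*)$ rounds.

Suppose that it stays positive, the other case being symmetric. Then $b_j>\frac12$ during these rounds. The hexagon has two consecutive edges on which $b_j=0$, and their images under $\zeta$ subtend an arc of $2\pi/3$. As $b$ stays within $\delta^{1/3}$ of the hexagon, $\phi$ avoids the middle half of this arc modulo $2\pi$. It cannot jump across, because it changes by at most $0.01$ per round. Its oscillation is therefore less than $2\pi$.
\end{proof}

\section{Proofs from Section~\ref{sec:vanishing}}\label{app:vanishing}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Hidden constants may now depend on the instance. We consider only rounds $t\ge t_0$, for a large $t_0$. The numbers $\lambda_t=1/\eta_t-1/\eta_{t-1}$ are decreasing and satisfy
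\[
\lambda_t=\Theta(t^{\alpha-1}),\qquad\eta_t\lambda_t=\Theta(1/t),\qquad1/\lambda_t-1/\lambda_{t-1}=O(\eta_t).
\]

\emph{One step.} Let $y_t=\eta_t\sum_{\tau\le t}u^{(\tau)}$, so that $x^{(t)}=Q(y_{t-1})$. Then $y_t=y_{t-1}+\eta_t\tilde u_t$, where $\tilde u_t=u^{(t)}-\lambda_ty_{t-1}$ is bounded. Lemma~\ref{lem:step} applies to this step. Define $\sigma_t\ge0$ by $\ip{\tilde u_t}{\Delta_t}=\eta_t\sigma_t^2$. Lemma~\ref{lem:score} gives $|y|_{Q(y)}=O(1)$ for every $y$, because $x_a^p\,x_a^{2-2p}\le1$. Hence
\begin{equation}\label{eq:vstep}
\|\Delta_t\|\le\eta_t\sigma_t,\qquad G(x^{(t)})\le|\tilde u_t|_{x^{(t)}}+\lambda_t|y_{t-1}|_{x^{(t)}}=O(\sigma_t+\lambda_t).
\end{equation}
Write $\cR_t=\cR(x^{(t)})$. The optimality of $x^{(t+1)}$ gives
\[
\cR_{t+1}-\cR_t\le\ip{y_t}{\Delta_t}=\ip{y_{t-1}}{\Delta_t}+\eta_t^2\sigma_t^2 .
\]
Together with smoothness, this yields
\begin{equation}\label{eq:vascent}
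\Phi_{t+1}-\Phi_t-\lambda_t(\cR_{t+1}-\cR_t)\ge\big(1-\tfrac B2\eta_t-\lambda_t\eta_t\big)\eta_t\sigma_t^2\ge\tfrac12\eta_t\sigma_t^2 .
\end{equation}

\emph{The limiting value.} Since $\cR\ge0$ and $\lambda_t$ decreases, the sequence $\Phi_t-\lambda_t\cR_t$ increases by at least $\frac12\eta_t\sigma_t^2$ per round. Let $c$ be its limit. Then
\[
\Phi_t\to c,\qquad\Phi_{t+1}-c\le n\kappa\lambda_t,\qquad\sum_t\eta_t\sigma_t^2<\infty .
\]
As $\sum_t\eta_t=\infty$, we have $\liminf\sigma_t=0$. By \eqref{eq:vstep} and Theorem~\ref{thm:loj}, $c\in\cC$. For large $t$, the point of $\cC$ nearest to $\Phi_t$ is $c$. The same theorem then gives
\begin{equation}\label{eq:vloj}
|\Phi_t-c|=O\big((\sigma_t+\lambda_t)^{1+1/D}\big)=O\big(\lambda_t^{1/D}(\sigma_t^2/\lambda_t+\lambda_t)\big).
\end{equation}
The last step follows by treating the cases $\sigma_t\ge\lambda_t$ and $\sigma_t<\lambda_t$ separately.

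\emph{Summation by parts.} Divide \eqref{eq:vascent} by $\lambda_t$ and sum from $t_0$ to $T$. The regularizer terms telescope, and $(\Phi_{T+1}-c)/\lambda_T\le n\kappa$. We obtain, uniformly in $T$,
\[
\frac12\sum_{t=t_0}^T\frac{\eta_t\sigma_t^2}{\lambda_t}\le O(1)+\sum_{t=t_0+1}^T|\Phi_t-c|\Big(\frac1{\lambda_t}-\frac1{\lambda_{t-1}}\Big).
\]
By \eqref{eq:vloj}, each summand on the right is
\[
O(\lambda_t^{1/D})\,\frac{\eta_t\sigma_t^2}{\lambda_t}+O\big(\eta_t\lambda_t^{1+1/D}\big).
\]
For large $t$, the first part is absorbed by the left side. The second part is $O(t^{-1-(1-\alpha)/D})$, which is summable. Therefore $\sum_t\eta_t\sigma_t^2/\lambda_t<\infty$. Finally, $t\|\Delta_t\|^2\le t\eta_t^2\sigma_t^2=O(\eta_t\sigma_t^2/\lambda_t)$, which proves the lemma.
\end{proof}

\end{document}
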